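\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\vphi}{\varphi}
\newcommand{\bc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Murray--von Neumann Dimension and Index via Partitions of Unity by Eigenoperators}
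\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Garcia Guinto, Lorentz, and Nelson on Murray--von Neumann dimension for strictly semifinite weights. The first says that on a full factor, or a factor of type $\mathrm{III}_\lambda$ with $0<\lambda<1$, changing the extremal almost periodic weight only rescales the dimension. The second compares the dimension with the index of an extremal almost periodic inclusion. In each case we write the identity as a sum built from eigenoperators. Right multiplication by these operators then defines the required homomorphism of basic constructions, and the KMS condition gives the dimension. No crossed products are used.
\end{abstract}

\maketitle

\section*{Introduction}

The dimension that Murray and von Neumann \cite{MvN36} attached to modules over a $\mathrm{II}_1$ factor involves no choice beyond the normalization of the trace, and it measures subfactors through Jones' formula $[M:N]=\dim_N L^2(M)$ \cite{Jon83}. Garcia Guinto, Lorentz, and Nelson \cite{GLN24} extended this dimension to a von Neumann algebra $M$ with a faithful normal strictly semifinite weight $\vphi$. Their $(M,\vphi)$-modules are the representations of the basic construction $\bc{M,e_\vphi}$ of the centralizer inclusion $M^\vphi\subset M$, and the dimension is computed with the trace $\vphi|_{M^\vphi}$ (see Section~\ref{sec:dimension}). Their two main theorems show how both classical features persist when $\vphi$ is \emph{extremal almost periodic}, meaning that $M^\vphi$ is a factor and $\Delta_\vphi$ is diagonalizable. In this article we give simpler proofs of both theorems. The first is \cite[Theorem A]{GLN24}.

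\begin{thmalpha}[Theorem~\ref{thm:A}]\label{thmalpha:A}
Let $\vphi,\psi$ be extremal almost periodic weights on a factor $M$ with separable predual, where $M$ is of type $\mathrm{III}_\lambda$ with $0<\lambda<1$ or is full. Then there are a constant $c>0$ and a $*$-isomorphism $\theta\colon\bc{M,e_\psi}\to\bc{M,e_\vphi}$, equal to the identity on $M$, such that every left $(M,\vphi)$-module $(\K,\pi)$ satisfies
\[
 \dim_{(M,\psi)}(\K,\pi\circ\theta)=c\dim_{(M,\vphi)}(\K,\pi).
\]
\end{thmalpha}

The original proof identifies each basic construction with a discrete core, invokes Connes' theorems on the point spectra and on the cocycle equivalence of two compact group actions, and compares traces through a compression formula for the dimension. We need only one eigenvalue $c$ of the relative modular operator $\Delta_{\psi,\vphi}$. It yields operators $w_k\in M$ with $\sum_kw_k^*w_k=1$, and then $\theta(x)=\sum_k(Jw_kJ)^*x(Jw_kJ)$. For full factors the eigenvalue comes from a short compactness argument, in which fullness plays the same role as in Connes' \cite[Lemma 4.2]{Con74}. The passage from eigenvectors of $\Delta_{\psi,\vphi}$ to intertwiners in $M$ is familiar for states from Houdayer--Shlyakhtenko--Vaes \cite[Corollary 3.2]{HSV19} and Houdayer--Isono \cite[Theorem 2.3]{HI22}.

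The second theorem is \cite[Theorem B]{GLN24}. We include in it the existence of the representation $\pi_C$ and the exact formulas behind the inequality, and we do not assume that the factors are diffuse. Here $\Sd$ denotes the point spectrum of the modular operator, and $0\cdot\infty=0$.

\begin{thmalpha}[Theorem~\ref{thm:B}]\label{thmalpha:B}
Let $N\overset{\E}{\subset}M$ be an inclusion of factors with separable preduals, and suppose that $\vphi$ and $\psi:=\vphi\circ\E$ are extremal almost periodic states on $N$ and $M$. Let $C$ be a transversal for the subgroup $\Sd(\vphi)\leq\Sd(\psi)$. There is a unique normal $*$-homomorphism $\pi_C\colon\bc{N,e_\vphi}\to\bc{M,e_\psi}$ that is the identity on $N$ and sends $e_\vphi$ to $\sum_{\mu\in C}1_{\{\mu\}}(\Delta_\psi)$. One has
\[
 \Ind\E=|C|\,[M^\psi:N^\vphi]\qquad\text{and}\qquad
 \dim_{(N,\vphi)}(L^2(M,\psi),\pi_C)=\Big(\sum_{\mu\in C}\mu\Big)[M^\psi:N^\vphi].
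\]
Consequently
\[
 \inf(C)\Ind\E\leq\dim_{(N,\vphi)}(L^2(M,\psi),\pi_C)\leq\sup(C)\Ind\E,
\]
and the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Ind\E<\infty$;
\item $[\Sd(\psi):\Sd(\vphi)]<\infty$ and $\dim_{(N,\vphi)}(L^2(M,\psi),\pi_C)<\infty$;
\item $[\Sd(\psi):\Sd(\vphi)]<\infty$ and $[M^\psi:N^\vphi]<\infty$.
\end{enumerate}
\end{thmalpha}

In \cite{GLN24} this takes three separate arguments. The representation $\pi_C$ is built on the GNS spaces of dual weights and its dimension is found by compression \cite[Theorem 3.2]{GLN24}. Next an orthogonal Pimsner--Popa basis of eigenoperators is constructed, with separate finite and infinite cases \cite[Proposition 3.4]{GLN24}. Finally the dimension is computed again in that basis. A second route to the index formula, which uses Takesaki duality and still relies on the first of these steps, is sketched in \cite[Remark 3.6]{GLN24}.

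Like those authors, we multiply eigenoperators by bases coming from the centralizers and let the products act on the right. The simplification comes from giving up orthogonality, as with Watatani's quasi-bases \cite{Wat90}. A single basis for $N^\vphi\subset M^\psi$ then serves for all the eigenoperators, and the resulting family constructs $\pi_C$ and gives both formulas at once, whether or not the index is finite.

No result of \cite{GLN24} is assumed. Section~\ref{sec:prelim} states the classical facts that we use. Section~\ref{sec:modules} contains the two lemmas common to both proofs, followed by the proof of Theorem~\ref{thmalpha:A}. Section~\ref{sec:index} proves Theorem~\ref{thmalpha:B}.

\section{Preliminaries}\label{sec:prelim}

Weights are faithful, normal, and semifinite. Conditional expectations are faithful and normal, and representations are normal and unital. Sums of operators converge strongly, and unitary groups carry the strong topology.

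\subsection{Weights}

We refer to \cite[Chapters VIII and IX]{Tak03} for this subsection. The GNS spaces of all weights on $M$ are identified with the standard form $L^2(M)$, so they share one modular conjugation $J$, and $J$ commutes with every $\Delta_\vphi^{it}$. For weights $\vphi,\psi$, the Connes cocycle $u_t=(D\psi:D\vphi)_t\in\U(M)$ satisfies
\begin{equation}\label{eqn:cocycle}
 \sigma_t^\psi=\Ad(u_t)\circ\sigma_t^\vphi,\qquad
 \Delta_{\psi,\vphi}^{it}=u_t\Delta_\vphi^{it},\qquad
 \Delta_\psi^{it}=u_t\,Ju_tJ\,\Delta_\vphi^{it},
\end{equation}
where $\Delta_{\psi,\vphi}$ is the relative modular operator. For $c>0$ put
\[
 M^{(\psi,\vphi,c)}:=\{x\in M\colon u_t\sigma_t^\vphi(x)=c^{it}x\ \text{ for all }t\in\R\},\qquad M^{(\vphi,c)}:=M^{(\vphi,\vphi,c)}.
\]
The first space is an $M^\psi$-$M^\vphi$-bimodule, and each of its elements $x$ satisfies $x^*x\in M^\vphi$ and
\begin{equation}\label{eqn:KMS}
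 \psi(xx^*)=c\,\vphi(x^*x)\in[0,\infty].
\end{equation}
This is the KMS identity for the eigenoperator $x\otimes e_{12}$ of the balanced weight $\psi\oplus\vphi$ on $M\otimes M_2(\C)$. In particular, $\vphi$ is tracial on $M^\vphi$.

\subsection{Almost periodic weights}\label{sec:ap}

A weight $\vphi$ is \emph{strictly semifinite} if it is semifinite on $M^\vphi$, or equivalently if there is a $\vphi$-preserving conditional expectation onto $M^\vphi$. Almost periodic weights have this property \cite[Proposition 1.1]{Con74}. We also use the following three facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:compact} A positive nonsingular self-adjoint operator $D$ is diagonalizable if and only if $\{D^{it}\colon t\in\R\}$ has compact closure in the unitary group. The two implications are the theorems of Tychonoff and Peter--Weyl.
\item\label{F:lambda} If $\vphi$ is an extremal strictly semifinite weight on a factor of type $\mathrm{III}_\lambda$, $0<\lambda<1$, then $\Delta_\vphi$ has spectrum $\{0\}\cup\lambda^{\Z}$ \cite[Theorem 4.2.6]{Con73}.
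\item\label{F:full} If $M_*$ is separable, then $\U(M)$ and $\Aut(M)$ are Polish groups, the latter for pointwise norm convergence on $M_*$. By definition, a factor $M$ is \emph{full} if $\Inn(M)$ is closed in $\Aut(M)$ \cite[Section 3]{Con74}. The open mapping theorem for Polish groups then makes $\Ad\colon\U(M)\to\Inn(M)$ open. Since its kernel is the circle, preimages of compact sets are compact.
\end{enumerate}

\subsection{The basic construction, bases, and index}\label{sec:bases}

The references here are \cite{Kos86} and \cite[Chapter 3]{Kos98}. Write $N\overset{\E}{\subset}M$ for an inclusion with conditional expectation $\E$. Let $\vphi$ be a weight on $N$ and $\psi=\vphi\circ\E$. Then $\sigma^\psi$ commutes with $\E$ and restricts to $\sigma^\vphi$. The Jones projection $e_N$ onto $L^2(N,\vphi)\subset L^2(M,\psi)$ commutes with $N$, $J$, and $\Delta_\psi$, and on its range $J$ and $\Delta_\psi$ are the modular conjugation and modular operator of $\vphi$. Moreover $e_Nxe_N=\E(x)e_N$ for $x\in M$, and $\bc{M,e_N}=(JNJ)'$.

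We call $\{m_i\}\subset M$ a \emph{quasi-basis} if $\sum_im_ie_Nm_i^*=1$. It is a \emph{Pimsner--Popa orthogonal basis} if also $\E(m_i^*m_j)=\delta_{i,j}p_i$ for projections $p_i\in N$. This extra condition says that the $m_ie_N$ are partial isometries with orthogonal ranges.

The dual operator valued weight $\widehat\E$ from $\bc{M,e_N}$ to $M$ is normal and satisfies $\widehat\E(xe_Nx^*)=xx^*$ for $x\in M$. For factors, the index is the scalar $\Ind\E=\widehat\E(1)\in[1,\infty]$. It is the Jones index $[M:N]$ when $M$ is finite and $\E$ preserves the trace. By normality, every quasi-basis satisfies
\begin{equation}\label{eqn:index}
 \sum_i\omega(m_im_i^*)=\omega(1)\Ind\E\qquad\text{for all }\omega\in M_*^+.
\end{equation}
In \cite{GLN24} the index is introduced as this sum over an orthogonal basis. Such a basis always exists for separable preduals (Lemma~\ref{lem:GS}), so the two definitions agree.

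\section{Modules and Dimension}\label{sec:modules}

\subsection{Definitions}\label{sec:dimension}

Let $\vphi$ be a strictly semifinite weight on $M$ and let $e_\vphi$ be the Jones projection of $M^\vphi\subset M$. Its range is non-zero and consists of $\Delta_\vphi$-fixed vectors. The commutant of $M\cup\{\Delta_\vphi^{it}\colon t\in\R\}$ is $JM^\vphi J$, so
\begin{equation}\label{eqn:basic}
 \bc{M,e_\vphi}=(JM^\vphi J)'=(M\cup\{\Delta_\vphi^{it}\colon t\in\R\})''.
\end{equation}
A \emph{left $(M,\vphi)$-module} is a representation $\pi$ of this algebra on a Hilbert space $\K$. Like any normal representation, it embeds in a multiple of the identity representation. In coordinates, such an embedding is a family of operators $T_i\colon\K\to L^2(M)$ with
\[
 \sum_iT_i^*T_i=1\qquad\text{and}\qquad T_i\pi(x)=xT_i\quad\text{for all }x\in\bc{M,e_\vphi}.
\]
Following \cite{GLN24}, we call $(T_i)$ a \emph{standard intertwiner}. By \eqref{eqn:basic} we have $JT_iT_i^*J\in M^\vphi$, and \cite[Definition 2.9]{GLN24} reads
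\[
 \dim_{(M,\vphi)}(\K,\pi):=\sum_i\vphi(JT_iT_i^*J).
\]
If $(S_j)$ is another standard intertwiner, then $a_{ij}:=JT_iS_j^*J\in M^\vphi$, and the two resulting sums are $\sum_{i,j}\vphi(a_{ij}a_{ij}^*)$ and $\sum_{i,j}\vphi(a_{ij}^*a_{ij})$. Hence the dimension is well defined.

\subsection{Two lemmas}

The first lemma builds a module from its standard intertwiner. It is the easy implication in \cite[Proposition 2.4]{GLN24}.

\begin{lem}\label{lem:module}
Let $\mathcal S$ be a self-adjoint set generating $\bc{M,e_\vphi}$, and let $T_i\colon\K\to L^2(M)$ satisfy $\sum_iT_i^*T_i=1$. Suppose that for each $s\in\mathcal S$ there is $\tilde s\in B(\K)$ with $T_i\tilde s=sT_i$ for all $i$. Then $s\mapsto\tilde s$ extends uniquely to a representation $\pi$ of $\bc{M,e_\vphi}$, and $(T_i)$ is a standard intertwiner for $(\K,\pi)$.
\end{lem}

\begin{proof}
The isometry $V\xi:=\sum_iT_i\xi\otimes\delta_i$ satisfies $V\tilde s=(s\otimes1)V$. Its range is therefore invariant under $\mathcal S\otimes1$, so $VV^*$ commutes with $\bc{M,e_\vphi}\otimes1$. Take $\pi(x):=V^*(x\otimes1)V$. Uniqueness follows from normality.
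\end{proof}

The second lemma supplies partitions of unity. For $\psi=\vphi$, finer versions of part (b) are \cite[Lemma 4.9]{Dyk97} and \cite[Lemma 2.1]{GLN24}.

\begin{lem}\label{lem:eigen}
Let $\vphi,\psi$ be weights on $M$ and let $c>0$.
\begin{enumerate}[label=(\alph*)]
\item For each $x\in M$ there is $y\in M^{(\psi,\vphi,c)}$ such that $y\xi=1_{\{c\}}(\Delta_{\psi,\vphi})x\xi$ for all $\Delta_\vphi$-fixed vectors $\xi$.
\item If $M^\vphi$ is a factor and $M^{(\psi,\vphi,c)}\neq\{0\}$, there is a family $\{w_k\}\subset M^{(\psi,\vphi,c)}$ with $\sum_kw_k^*w_k=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): The maps $\alpha_t(x):=u_t\sigma_t^\vphi(x)=\Delta_{\psi,\vphi}^{it}x\Delta_\vphi^{-it}$ form a group of normal isometries of $M$. Let $y$ be a $\sigma$-weak cluster point of the averages $y_n:=\frac1n\int_0^nc^{-it}\alpha_t(x)\,dt$. Since $\|\alpha_s(y_n)-c^{is}y_n\|\leq2|s|\|x\|/n$, we have $y\in M^{(\psi,\vphi,c)}$. The mean ergodic theorem gives $y_n\xi\to1_{\{c\}}(\Delta_{\psi,\vphi})x\xi$.

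(b): Take $x\neq0$ in $M^{(\psi,\vphi,c)}$, put $h:=x^*x\in M^\vphi$, and choose $\epsilon>0$ with $p:=1_{[\epsilon,\infty)}(h)\neq0$. Since $M^\vphi$ is a factor, it contains partial isometries $a_k$ with $a_ka_k^*\leq p$ and $\sum_ka_k^*a_k=1$. Then $w_k:=x(h^{-1/2}p)a_k$ lies in $M^{(\psi,\vphi,c)}$ and $w_k^*w_k=a_k^*a_k$.
\end{proof}

\subsection{Changing the weight}

The hypothesis on the factor in Theorem~\ref{thmalpha:A} is used only in the next proposition.

\begin{prop}\label{prop:diagonal}
Let $\vphi,\psi$ be extremal almost periodic weights on a factor $M$ with separable predual. If $M$ is of type $\mathrm{III}_\lambda$ with $0<\lambda<1$, or is full, then $\Delta_{\psi,\vphi}$ is diagonalizable.
\end{prop}

\begin{proof}
In the first case, \ref{F:lambda} gives $\Delta_\vphi^{it_0}=\Delta_\psi^{it_0}=1$ for $t_0=2\pi/\log\lambda$. By \eqref{eqn:cocycle}, $\Delta_{\psi,\vphi}^{it_0}=u_{t_0}$ is central in $M$ and hence scalar. So the spectral measure of $\Delta_{\psi,\vphi}$ is carried by a countable set.

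Now let $M$ be full. By \ref{F:compact}, the closures $G_\vphi$ of $\{\Delta_\vphi^{it}\}$ and $G_\psi$ of $\{\Delta_\psi^{it}\}$ are compact groups. They normalize $M$, and $U\mapsto\Ad(U)|_M$ maps them continuously into $\Aut(M)$. Thus the automorphisms $\Ad(u_t)=\sigma_t^\psi\circ\sigma_{-t}^\vphi$ lie in a compact subset of $\Aut(M)$. Its intersection with the closed subgroup $\Inn(M)$ is compact, so by \ref{F:full} all the $u_t$ lie in a compact set $L\subset\U(M)$. Then all the $\Delta_{\psi,\vphi}^{it}=u_t\Delta_\vphi^{it}$ lie in the compact set $LG_\vphi$, and \ref{F:compact} applies.
\end{proof}

\begin{thm}[Theorem~\ref{thmalpha:A}]\label{thm:A}
Under the hypotheses of Proposition~\ref{prop:diagonal}, there are $c>0$ and a $*$-isomorphism $\theta\colon\bc{M,e_\psi}\to\bc{M,e_\vphi}$, equal to the identity on $M$, such that
\[
 \dim_{(M,\psi)}(\K,\pi\circ\theta)=c\dim_{(M,\vphi)}(\K,\pi)
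\]
for every left $(M,\vphi)$-module $(\K,\pi)$.
\end{thm}

\begin{proof}
Fix $\xi\neq0$ in the range of $e_\vphi$. By Proposition~\ref{prop:diagonal} there is $c>0$ with $1_{\{c\}}(\Delta_{\psi,\vphi})\xi\neq0$. Lemma~\ref{lem:eigen}(a) with $x=1$ shows that $M^{(\psi,\vphi,c)}\neq\{0\}$, so this space contains a family $\{w_k\}$ with $\sum_kw_k^*w_k=1$. The operators $T_k:=Jw_kJ$ commute with $M$ and satisfy $\sum_kT_k^*T_k=1$. By \eqref{eqn:cocycle},
\[
 \Delta_\psi^{it}T_k=u_t\,Ju_t\sigma_t^\vphi(w_k)J\,\Delta_\vphi^{it}=T_k\,c^{-it}u_t\Delta_\vphi^{it}.
\]
Lemma~\ref{lem:module} and \eqref{eqn:basic} now give a representation $\theta$ of $\bc{M,e_\psi}$ on $L^2(M)$, with standard intertwiner $(T_k)$, such that $\theta|_M=\mathrm{id}$ and $\theta(\Delta_\psi^{it})=c^{-it}u_t\Delta_\vphi^{it}$. Since $u_t\in M$, its image is $\bc{M,e_\vphi}$. It is injective because $\bc{M,e_\psi}=(JM^\psi J)'$ is a factor.

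Let $(S_j)$ be a standard intertwiner for $(\K,\pi)$ and put $q_j:=JS_jS_j^*J\in M^\vphi_+$. Then $(T_kS_j)$ is a standard intertwiner for $(\K,\pi\circ\theta)$. Applying \eqref{eqn:KMS} to $w_kq_j^{1/2}$, we obtain
\[
 \dim_{(M,\psi)}(\K,\pi\circ\theta)=\sum_{j,k}\psi(w_kq_jw_k^*)
 =c\sum_{j,k}\vphi\big(q_j^{1/2}w_k^*w_kq_j^{1/2}\big)=c\sum_j\vphi(q_j)=c\dim_{(M,\vphi)}(\K,\pi).\qedhere
\]
\end{proof}

\section{Application to the Index for Subfactors}\label{sec:index}

We need a basis for the inclusion of centralizers. Bases of bounded operators are known to exist at infinite index for $\mathrm{II}_1$ factors \cite[Theorem 5.21]{Bur17} and for properly infinite algebras \cite[Theorem 3.5]{FI99}. The usual Gram--Schmidt process for Hilbert modules, with a spectral cutoff at each step, gives a direct proof in general. It may well be known to experts.

\begin{lem}\label{lem:GS}
Every inclusion $N\overset{\E}{\subset}M$ with $M_*$ separable has a Pimsner--Popa orthogonal basis.
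\end{lem}

\begin{proof}
Fix a faithful normal state $\psi=\psi\circ\E$ with cyclic vector $\Omega$. Choose a sequence $(x_n)$ in $M$, with every term repeated infinitely often, such that the vectors $x_n\Omega$ span a dense subspace. Define recursively
\[
 y_n:=x_n-\sum_{i<n}m_i\E(m_i^*x_n),\qquad h_n:=\E(y_n^*y_n),\qquad p_n:=1_{[1/n,\infty)}(h_n),\qquad m_n:=y_n(h_n^{-1/2}p_n).
\]
Then $m_np_n=m_n$ and $\E(m_n^*m_n)=p_n$. By induction, $\E(m_i^*y_n)=0$ and hence $\E(m_i^*m_n)=0$ for $i<n$. So $f:=\sum_nm_ne_Nm_n^*$ is the projection onto the closed span of the spaces $m_nN\Omega$. Since $y_np_n=m_nh_n^{1/2}$, the vector $x_n\Omega-y_n(1-p_n)\Omega$ lies in the range of $f$. Therefore
\[
 \|(1-f)x_n\Omega\|^2\leq\|y_n(1-p_n)\Omega\|^2=\psi(h_n(1-p_n))\leq1/n.
\]
As each term recurs infinitely often, $f=1$.
\end{proof}

From now on, $N\overset{\E}{\subset}M$ is an inclusion of factors with separable preduals, and $\vphi$ and $\psi=\vphi\circ\E$ are extremal almost periodic states. Let $\Omega\in\HH:=L^2(M,\psi)$ be the cyclic vector, and write
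\[
 e:=e_N,\qquad\Lambda:=\Sd(\vphi),\qquad\Gamma:=\Sd(\psi),\qquad\HH_\gamma:=\ker(\Delta_\psi-\gamma).
\]
Thus $\HH=\bigoplus_{\gamma\in\Gamma}\HH_\gamma$, and $e\HH_\gamma\neq\{0\}$ exactly when $\gamma\in\Lambda$. We have $J\HH_\gamma=\HH_{1/\gamma}$, and for $x\in M^{(\psi,\mu)}$,
\begin{equation}\label{eqn:grading}
 x\HH_\gamma\subset\HH_{\mu\gamma},\qquad JxJ\,\HH_\gamma\subset\HH_{\gamma/\mu}.
\end{equation}
By Lemma~\ref{lem:eigen}(a), $M^{(\psi,\gamma)}\Omega$ is dense in $\HH_\gamma$ and $N^{(\vphi,\gamma)}\Omega$ is dense in $e\HH_\gamma$. So for each $\gamma\in\Gamma$, Lemma~\ref{lem:eigen}(b) gives a family
\[
 \W_\gamma\subset M^{(\psi,\gamma)}\qquad\text{with}\qquad\sum_{w\in\W_\gamma}w^*w=1.
\]
When $\gamma\in\Lambda$ we apply that lemma to $(N,\vphi)$ instead, so that $\W_\gamma\subset N$. No non-zero vector is annihilated by all of $\W_\gamma$. Hence \eqref{eqn:grading} shows that $\Lambda\subset\Gamma$ are closed under quotients, so they are groups. Let $z_\gamma$ be the projection onto $\bigoplus_{\lambda\in\Lambda}\HH_{\gamma\lambda}$.

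Since $\E$ commutes with $\sigma^\psi$, it restricts to the trace-preserving expectation for the inclusion of finite factors $N^\vphi\subset M^\psi$. Use Lemma~\ref{lem:GS} to fix an orthogonal basis $\{b_j\}\subset M^\psi$ for this inclusion.

\begin{lem}\label{lem:coset}
On $\HH$ one has $\sum_jb_jeb_j^*=z_1$.
\end{lem}

\begin{proof}
The $b_je$ are partial isometries with orthogonal ranges, so the sum is the projection $f$ onto the closed span of the spaces $b_jN\Omega$. Since $e\leq z_1$ and each $b_j$ commutes with $\Delta_\psi$, we have $f\leq z_1$. Conversely, $f$ commutes with $JNJ$, and its range contains $\HH_1=\overline{M^\psi\Omega}$ because $\{b_j\}$ is a basis for $N^\vphi\subset M^\psi$. If $\lambda\in\Lambda$ and $\xi\in\HH_\lambda$, then $JwJ\xi\in\HH_1$ for all $w\in\W_\lambda\subset N$. Hence $\xi=\sum_{w\in\W_\lambda}(Jw^*J)(JwJ\xi)$ lies in the range of $f$.
\end{proof}

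\begin{thm}[Theorem~\ref{thmalpha:B}]\label{thm:B}
Let $C$ be a transversal for $\Lambda\leq\Gamma$, and put $d:=[M^\psi:N^\vphi]$ and $f_C:=\sum_{\mu\in C}1_{\{\mu\}}(\Delta_\psi)$. There is a unique representation $\pi_C\colon\bc{N,e_\vphi}\to\bc{M,e_\psi}$ with $\pi_C|_N=\mathrm{id}$ and $\pi_C(e_\vphi)=f_C$. One has
\begin{equation}\label{eqn:formulas}
 \Ind\E=|C|\,d,\qquad\dim_{(N,\vphi)}(\HH,\pi_C)=\Big(\sum_{\mu\in C}\mu\Big)d,
\end{equation}
and the inequalities and equivalences of Theorem~\ref{thmalpha:B} hold.
\end{thm}

\begin{proof}
For $\mu\in C$, let $\{m_i\colon i\in I_\mu\}$ list the products $w^*b_j$ over all $w\in\W_\mu$ and all $j$, and let $I$ be the disjoint union of the sets $I_\mu$. Note that $m_i^*\in M^{(\psi,\mu)}$ for $i\in I_\mu$. By \eqref{eqn:grading}, $z_1w=wz_{1/\mu}$ for $w\in\W_\mu$. So Lemma~\ref{lem:coset}, and \eqref{eqn:index} applied to $\{b_j\}$ and the functionals $\psi(w^*\cdot w)$ on $M^\psi$, give
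\begin{equation}\label{eqn:per_coset}
 \sum_{i\in I_\mu}m_iem_i^*=\sum_{w\in\W_\mu}w^*z_1w=z_{1/\mu},\qquad
 \sum_{i\in I_\mu}\psi(m_im_i^*)=d\sum_{w\in\W_\mu}\psi(w^*w)=d.
\end{equation}
Since $\sum_{\mu\in C}z_{1/\mu}=1$, the family $\{m_i\colon i\in I\}$ is a quasi-basis for $N\subset M$. Hence $\Ind\E=|C|\,d$ by \eqref{eqn:index}.

Define $T_i:=eJm_i^*J\colon\HH\to e\HH=L^2(N,\vphi)$. Then $\sum_iT_i^*T_i=J\big(\sum_im_iem_i^*\big)J=1$, and $T_ix=xT_i$ for $x\in N$. We claim that $T_if_C=e_\vphi T_i$. If $i\in I_\mu$, then $T_i\HH_\gamma\subset e\HH_{\gamma/\mu}$ by \eqref{eqn:grading}, while $e_\vphi$ projects onto $e\HH_1$. So both sides equal $T_i$ on $\HH_\mu$. On $\HH_\gamma$ with $\gamma\neq\mu$ the right side vanishes. So does the left side, because either $\gamma\notin C$, or else $\gamma/\mu\notin\Lambda$ and $e\HH_{\gamma/\mu}=\{0\}$.

Lemma~\ref{lem:module}, applied to $\mathcal S=N\cup\{e_\vphi\}$, now gives the existence and uniqueness of $\pi_C$, with standard intertwiner $(T_i)$. Its image is generated by $N$ and $f_C$, so it lies in $\bc{M,e_\psi}$ by \eqref{eqn:basic}. On $e\HH$ we have $JT_iT_i^*J=\E(m_i^*m_i)$. Therefore \eqref{eqn:KMS} and \eqref{eqn:per_coset} yield
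\[
 \dim_{(N,\vphi)}(\HH,\pi_C)=\sum_{i\in I}\psi(m_i^*m_i)=\sum_{\mu\in C}\mu\sum_{i\in I_\mu}\psi(m_im_i^*)=\Big(\sum_{\mu\in C}\mu\Big)d.
\]

This proves \eqref{eqn:formulas}. The inequalities follow from $\inf(C)|C|\leq\sum_{\mu\in C}\mu\leq\sup(C)|C|$. Since $|C|=[\Gamma:\Lambda]\geq1$ and $d\geq1$, the first formula gives (i)$\Leftrightarrow$(iii). When $C$ is finite we have $0<\sum_{\mu\in C}\mu<\infty$, so the second gives (ii)$\Leftrightarrow$(iii).
\end{proof}

\begin{rem}
The orthogonal basis of eigenoperators in \cite[Proposition 3.4]{GLN24} was not needed above, but the same arguments produce it. Run the recursion of Lemma~\ref{lem:GS} with $x_n\in\bigcup_{\mu\in C}M^{(\psi,\mu)}$, chosen so that the $x_n\Omega$ span a dense subspace of $f_C\HH$. By induction $h_n\in N^\vphi$, and $y_n$ and $m_n$ lie in the same space $M^{(\psi,\mu)}$ as $x_n$. The projection $f=\sum_nm_nem_n^*$ dominates $f_C$ and commutes with $JNJ$. As in the last step of Lemma~\ref{lem:coset}, its range then contains $\HH_{\mu\lambda}$ for all $\mu\in C$ and $\lambda\in\Lambda$, so $f=1$.\hfill$\blacksquare$
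\end{rem}

\begin{thebibliography}{MvN36}

\bibitem[Bur17]{Bur17}
M.~Burns, \emph{Subfactors, planar algebras and rotations}, Proc. Centre Math. Appl. Austral. Nat. Univ., vol.~46, 2017, pp.~25--114.

\bibitem[Con73]{Con73}
A.~Connes, \emph{Une classification des facteurs de type $\mathrm{III}$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 133--252.

\bibitem[Con74]{Con74}
A.~Connes, \emph{Almost periodic states and factors of type $\mathrm{III}_1$}, J. Funct. Anal. \textbf{16} (1974), 415--445.

\bibitem[Dyk97]{Dyk97}
K.~J. Dykema, \emph{Free products of finite-dimensional and other von Neumann algebras with respect to non-tracial states}, Fields Inst. Commun., vol.~12, Amer. Math. Soc., 1997, pp.~41--88.

\bibitem[FI99]{FI99}
F.~Fidaleo and T.~Isola, \emph{The canonical endomorphism for infinite index inclusions}, Z. Anal. Anwendungen \textbf{18} (1999), 47--66.

\bibitem[GLN24]{GLN24}
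A.~Garcia Guinto, M.~Lorentz, and B.~Nelson, \emph{Murray--von Neumann dimension for strictly semifinite weights}, arXiv:2405.15725, 2024.

\bibitem[HI22]{HI22}
C.~Houdayer and Y.~Isono, \emph{Pointwise inner automorphisms of almost periodic factors}, arXiv:2204.08344, 2022.

\bibitem[HSV19]{HSV19}
C.~Houdayer, D.~Shlyakhtenko, and S.~Vaes, \emph{Classification of a family of non almost periodic free Araki--Woods factors}, J. Eur. Math. Soc. \textbf{21} (2019), 3113--3142.

\bibitem[Jon83]{Jon83}
V.~F.~R. Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem[Kos86]{Kos86}
H.~Kosaki, \emph{Extension of Jones' theory on index to arbitrary factors}, J. Funct. Anal. \textbf{66} (1986), 123--140.

\bibitem[Kos98]{Kos98}
H.~Kosaki, \emph{Type III factors and index theory}, Lecture Notes Series, vol.~43, Seoul National University, 1998.

\bibitem[MvN36]{MvN36}
F.~J. Murray and J.~von Neumann, \emph{On rings of operators}, Ann. of Math. (2) \textbf{37} (1936), 116--229.

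\bibitem[Tak03]{Tak03}
M.~Takesaki, \emph{Theory of operator algebras II}, Encyclopaedia Math. Sci., vol.~125, Springer, 2003.

\bibitem[Wat90]{Wat90}
Y.~Watatani, \emph{Index for $C^*$-subalgebras}, Mem. Amer. Math. Soc. \textbf{83} (1990), no.~424.

\end{thebibliography}

\end{document}
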